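\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\swapnumbers
\newtheorem{thm}[subsubsection]{Theorem}
\newtheorem{lem}[subsubsection]{Lemma}
\newtheorem{prp}[subsubsection]{Proposition}
\newtheorem{crl}[subsubsection]{Corollary}
\newtheorem*{Thm}{Theorem}

\newcommand{\ad}{\operatorname{ad}}
\newcommand{\htt}{\operatorname{ht}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\Sk}{\mathtt{Sk}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fn}{\mathfrak{n}}

\begin{document}

\title{A short proof of the Coxeter property of the skeleton}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Gorelik, Hinich and Serganova proved that the skeleton of an admissible
component of the root groupoid is a Coxeter graph, with loops of length
$4$, $6$, $8$ or $12$. We give a short self-contained proof. A computation
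with $2\times2$ matrices shows that any local maximum on a path can be
lowered, and repeating this operation contracts every loop. The proof
uses no Weyl group, no exchange property, no convex geometry and no
classification.
\end{abstract}
\maketitle

\section{Introduction}

\subsection{Generalities}

\subsubsection{}
The systems of simple roots of a Lie superalgebra need not be conjugate
under its Weyl group: to pass from one to another one also needs odd
reflexions. M.~Gorelik, V.~Hinich and V.~Serganova~\cite{GHS} organize the
root data obtained from a given datum $v$ by reflexions into a graph
$\Sk(v)$, the {\sl skeleton}. For a Kac-Moody Lie algebra this is the Cayley
graph of the Weyl group. In general the Cartan matrix varies from vertex to
vertex, and a reflexion available at one vertex may be missing at the next.

\subsubsection{}
The subject of this paper is Theorem 6.1.7 of~\cite{GHS}, which its authors
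call their main result. The terms are explained in
Section~\ref{sec:setup} and in~\ref{ss:coxeter}.

\begin{Thm}
The skeleton of an admissible component is a Coxeter graph. Its nontrivial
Coxeter loops, traversed once, have length $2m$ with $m\in\{2,3,4,6\}$.
\end{Thm}

We prove it for all admissible components, with no assumption of
symmetrizability or of full reflectability. Only definitions are taken
from~\cite{GHS}. The other topic of that paper, the classification of root
superalgebras, is not discussed here.

\subsection{The method}
The height of a vertex $u$ counts the roots whose signs at $u$ and at $v$
differ. If two edges go down from $u$, then every root in the plane of the
two corresponding simple roots has changed its sign, so this plane contains
finitely many roots. The two reflexions turn out to act on the plane by
{\sl constant} integer matrices, even when the Cartan matrix varies. Their
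product is therefore an element of finite order in $\SL_2(\bZ)$, which
accounts for the numbers $2,3,4,6$. We get a polygon with top vertex $u$,
and a path passing over $u$ can be sent around the other side of it.

\subsection{Comment on the proofs in~\cite{GHS,GHS2}}

\subsubsection{}
The proof in~\cite{GHS} realizes $\Sk(v)$ as the graph of a convex
polyhedron, possibly with infinitely many faces, and uses the topology of
its boundary. The values of $m$ are read from the classification in rank
two. A second proof, free of polyhedra, follows from the Matsumoto theorem
for skeleta~\cite{GHS2}; it does not address the values of $m$. Related
results for groupoids in which all reflections exist are due to
I.~Heckenberger and H.~Yamane~\cite{HY}.

Both proofs need to know in advance that a vertex is determined by its
positive roots. This is Axiom~4 in~\cite{GHS2}. For skeleta it is
Corollary~5.3.7 of~\cite{GHS}, which rests on the action of the Weyl group
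on the skeleton, the Coxeter structure of this group, and a separate
exchange property for isotropic reflexions. Lowering the maxima of a path
needs none of this, since it only compares vertices within a single
polygon. Corollary~5.3.7, the distance formula and the Matsumoto theorem for
skeleta all follow afterwards, see~\ref{ss:shortest}.

\subsubsection{}
Lowering maxima is an old device. It underlies Newman's diamond
lemma~\cite{N} and the Morse theory of Bestvina and Brady~\cite{BB}; for the
role of polygons in Coxeter groups see Eriksson~\cite{E}. The idea of
obtaining a polygon from the finiteness of the set of roots that change sign
appears in~\cite{GHS2}, Section~4. The three lemmas of
Section~\ref{sec:roots} are versions of facts found in~\cite{GHS} (see
3.3.1, 4.2.2, 5.3.1 and 5.3.10 there), and we prove them directly. That
roots and coroots transform alike for a symmetric Cartan matrix is noted
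in~\cite{GK}, Section~1.1. The new ingredient is the direct construction of
the polygon in Lemma~\ref{lem:constant} and Proposition~\ref{prp:loop}.

\section{Setup}
\label{sec:setup}

\subsection{Root data and reflexions}

\subsubsection{}
Let $X$ be a finite set. A {\sl root datum} $u=(\fh,a,b,p)$ consists of a
finite dimensional complex vector space $\fh$, linearly independent families
$a(x)\in\fh$ and $b(x)\in\fh^*$ indexed by $X$, and a parity function
$p:X\to\bZ_2$. We write $a_u,b_u,p_u$ when $u$ has to be specified. The
Cartan matrix has the entries $a_{xz}=\langle a(x),b(z)\rangle$.

An element $x\in X$ is {\sl reflectable} at $u$ in the following two cases.
\begin{itemize}
\item Isotropic case: $a_{xx}=0$ and $p(x)=1$.
\item Anisotropic case: $a_{xx}\ne0$, and for every $z\ne x$ the number
$-2a_{xz}/a_{xx}$ lies in $\bZ_{\ge0}$ if $p(x)=0$, and in $2\bZ_{\ge0}$ if
$p(x)=1$.
\end{itemize}

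\subsubsection{}
For $x$ reflectable at $u$ and $z\ne x$ put
\begin{equation}\label{eq:c}
(c_{xz},c^\vee_{xz})=
\begin{cases}
(-2a_{xz}/a_{xx},\,-2a_{zx}/a_{xx})&\text{if }a_{xx}\ne0,\\
(1,\,a_{zx}/a_{xz})&\text{if }a_{xx}=0,\ a_{xz}\ne0,\\
(0,\,0)&\text{if }a_{xx}=a_{xz}=0.
\end{cases}
\end{equation}
Thus $c_{xz}\in\bZ_{\ge0}$. The {\sl reflexion}
$r_x:u\to u'=(\fh,a',b',p')$ changes the signs of $a(x)$ and $b(x)$, keeps
$p(x)$, and is given for $z\ne x$ by
\begin{equation}\label{eq:reflexion}
\begin{gathered}
a'(z)=a(z)+c^\vee_{xz}a(x),\qquad b'(z)=b(z)+c_{xz}b(x),\\
p'(z)=p(z)+c_{xz}p(x).
\end{gathered}
\end{equation}
Substitution shows that in the anisotropic case the Cartan matrix is
unchanged, and that in the isotropic case
\begin{equation}\label{eq:cartan}
\begin{gathered}
a'_{xx}=0,\qquad a'_{xz}=-a_{xz},\qquad a'_{zx}=-a_{zx},\\
a'_{zz}=a_{zz}+2a_{zx}\quad\text{if }a_{xz}\ne0.
\end{gathered}
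\end{equation}
In both cases $x$ is reflectable at $u'$ with the same
coefficients~(\ref{eq:c}), so $r_x$ takes $u'$ back to $u$.

\subsection{Skeleton and admissibility}

\subsubsection{}
The vertices of the graph $\Sk(v)$ are the root data obtained from $v$ by
sequences of reflexions. Its edges are the reflexions, $r_x$ being marked
by $x$. At each vertex there is at most one edge with a given mark. The
space $\fh$ and the lattice $Q$ with basis $b_u(x)$, $x\in X$, are the same
for all vertices $u$.

\subsubsection{}\label{sss:admissible}
The component of $v$ in the root groupoid is called {\sl admissible} if it
supports a root Lie superalgebra, \cite{GHS}, 3.2. This is a family of Lie
superalgebras with Chevalley generators, one for each root datum of the
component, such that the arrows of the groupoid lift to isomorphisms. The
lift of a reflexion is the identity on $\fh$. Identifying the algebras
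attached to the vertices of $\Sk(v)$, we obtain the following condition,
which is our only hypothesis.

\begin{itemize}
\item[(A)] There is a Lie superalgebra $\fg$, containing $\fh$ as an even
abelian subalgebra, such that for every $u\in\Sk(v)$ it is generated by
$\fh$ and elements $e_x,f_x$ ($x\in X$) of parity $p_u(x)$, depending on
$u$, with
\begin{gather*}
[h,e_x]=\langle h,b_u(x)\rangle e_x,\qquad
[h,f_x]=-\langle h,b_u(x)\rangle f_x\qquad(h\in\fh),\\
[e_x,f_z]=\delta_{xz}a_u(x).
\end{gather*}
\end{itemize}
We assume (A) everywhere except in~\ref{ss:example}.

\section{Roots and their signs}
\label{sec:roots}

\subsection{The height of a vertex}

\subsubsection{}
Fix a vertex $u$, and let $\fn^+$ and $\fn^-$ be the subalgebras generated
by the $e_x$ and by the $f_x$ respectively. By the Jacobi identity,
$\fn^-+\fh+\fn^+$ is stable under brackets with the generators, so it equals
$\fg$. The weight spaces of weights $b_u(x)$ and $-b_u(x)$ are therefore
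$\bC e_x$ and $\bC f_x$, and their bracket is $\bC a_u(x)\ne0$. This gives
two properties.
\begin{itemize}
\item[(R1)] The coordinates of a nonzero weight of $\fg$ in the basis $b_u$
are either all in $\bZ_{\ge0}$ or all in $\bZ_{\le0}$. The weight is called
{\sl positive} or {\sl negative at $u$} accordingly.
\item[(R2)] If $b_u(x)=b_w(y)$, then $p_u(x)=p_w(y)$ and
$\bC a_u(x)=\bC a_w(y)$.
\end{itemize}
By a {\sl root} we will mean a nonzero weight of $\fg$ that is a primitive
vector of $Q$. All the vectors $\pm b_u(x)$ are roots.

\begin{lem}\label{lem:sign}
The roots whose sign is changed by $r_x:u\to u'$ are precisely $\pm b_u(x)$.
Hence only finitely many roots have different signs at two given vertices.
\end{lem}
\begin{proof}
These two roots change sign because $b_{u'}(x)=-b_u(x)$. Any other root has
a nonzero coordinate at some $z\ne x$, and by~(\ref{eq:reflexion}) this
coordinate is the same in the bases $b_u$ and $b_{u'}$.
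\end{proof}

\subsubsection{}
Let $S(u)$ be the set of roots having different signs at $u$ and at $v$.
The {\sl height} of $u$ is $\htt(u)=\frac12|S(u)|$. We have $\htt(v)=0$, and
by Lemma~\ref{lem:sign}, for a reflexion $r_x:u\to u'$,
\begin{equation}\label{eq:height}
\htt(u')=
\begin{cases}
\htt(u)+1&\text{if $b_u(x)$ is positive at $v$},\\
\htt(u)-1&\text{if $b_u(x)$ is negative at $v$}.
\end{cases}
\end{equation}

\subsection{Reflectability}

\begin{lem}\label{lem:reflectable}
If $\alpha=b_u(x)$ is negative at some vertex $w$, then $x$ is reflectable
at $u$.
\end{lem}
\begin{proof}
Suppose first that $a_{xx}=0$. On a path from $u$ to $w$ the root $\alpha$
turns negative along some edge, so $\alpha=b_{u'}(y)$ with $y$ reflectable
at a vertex $u'$. By (R2) this reflexion is isotropic and
$p_u(x)=p_{u'}(y)=1$.

Now let $a_{xx}\ne0$ and $z\ne x$. Put $E_k=(\ad e_x)^ke_z$, with the
generators taken at $u$. If $E_k\ne0$, then $b_u(z)+k\alpha$ is a root which
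is positive at $u$ and, for large $k$, negative at $w$. By
Lemma~\ref{lem:sign}, $E_k=0$ for large $k$. The Jacobi identity gives
$[f_x,E_k]=\kappa_kE_{k-1}$ for $k\ge1$, where $\kappa_0=0$ and
$$\kappa_k=(-1)^{p(x)}\bigl(\kappa_{k-1}-a_{xz}-(k-1)a_{xx}\bigr).$$
Therefore
$$
\begin{array}{ll}
\kappa_k=-k\bigl(a_{xz}+\frac{k-1}{2}a_{xx}\bigr)&\text{ if }p(x)=0,\\[3pt]
\kappa_{2j}=ja_{xx},\quad\kappa_{2j+1}=a_{xz}+ja_{xx}&\text{ if }p(x)=1.
\end{array}
$$
The least $k\ge1$ with $E_k=0$ satisfies $\kappa_k=0$. Hence
$-2a_{xz}/a_{xx}=k-1$, and $k$ is odd if $p(x)=1$.
\end{proof}

\begin{lem}\label{lem:zero}
If $x$ is reflectable at $u$, $y\ne x$ and $a_{xy}=0$, then $a_{yx}=0$.
\end{lem}
\begin{proof}
For $r_x:u\to u'$ we have $b_u(x)+b_u(y)=b_{u'}(y)-b_{u'}(x)$, which is not
a weight of $\fg$ by (R1). So $[e_x,e_y]=0$, and
$0=[f_y,[e_x,e_y]]=\pm a_{yx}e_x$.
\end{proof}

\section{The Coxeter property}

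\subsection{Coxeter graphs}
\label{ss:coxeter}

\subsubsection{}
We follow the terminology of~\cite{GHS}, 6.1. A {\sl Coxeter loop} is a
closed path of the form $r_x^2$ (a trivial loop) or $(r_y\circ r_x)^m$ with
$x\ne y$. A {\sl Coxeter modification} of a path replaces a segment $\phi$
of it by a path $\psi$ with the same ends, such that $\psi^{-1}\circ\phi$ is
a Coxeter loop. This operation is reversible. A graph is {\sl Coxeter} if
any two paths with the same ends are related by a sequence of Coxeter
modifications.

\begin{thm}\label{thm:main}
Let $v$ belong to an admissible component.
\begin{itemize}
\item[1.] The graph $\Sk(v)$ is Coxeter.
\item[2.] If $x\ne y$ and $m\ge1$ is the least integer for which
$(r_y\circ r_x)^m$ is a loop at a given vertex, then $m\in\{2,3,4,6\}$.
\end{itemize}
\end{thm}

We construct the loops in~\ref{ss:loop} and use them in~\ref{ss:peaks} to
prove the theorem.

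\subsection{The loop defined by two descending edges}
\label{ss:loop}

\begin{lem}\label{lem:constant}
Let $x\ne y$ be reflectable at both ends of an edge marked by $x$ or by $y$.
Then the numbers $c_{xy}$ and $c_{yx}$ do not change along this edge, and the
pair $(a_{xy},a_{yx})$ is multiplied by $\pm1$.
\end{lem}
\begin{proof}
We may assume that the edge is $r_x$, and that it is isotropic, as otherwise
the Cartan matrix is unchanged. Then~(\ref{eq:cartan}) gives everything
except the claim about $c_{yx}$. If $a_{yx}=0$, then $c_{yx}=0$ at both ends.

Let $a_{yx}\ne0$, so that $a_{xy}\ne0$ by Lemma~\ref{lem:zero}. Put
$t=-a_{yy}/(2a_{yx})$. By~(\ref{eq:c}), either $t=0$ and $c_{yx}=1$, or
$t=1/c_{yx}$ with $c_{yx}$ a positive integer. The same holds for the
corresponding number $t'$ at the other end, and~(\ref{eq:cartan}) gives
$$t+t'=1.$$
Hence either $\{t,t'\}=\{0,1\}$ and $c_{yx}=1$ at both ends, or
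$t=t'=\frac12$ and $c_{yx}=2$ at both ends.
\end{proof}

\begin{prp}\label{prp:loop}
Let $x\ne y$, and let the edges $r_x$ and $r_y$ lead from $u$ to vertices of
smaller height. Then there is a Coxeter loop
$$
u=u_0\xrightarrow{r_x}u_1\xrightarrow{r_y}u_2\xrightarrow{r_x}\dots
\xrightarrow{r_y}u_{2m}=u
$$
with $m\in\{2,3,4,6\}$ and $\htt(u_i)<\htt(u)$ for $0<i<2m$.
\end{prp}
\begin{proof}
By~(\ref{eq:height}), $\alpha=b_u(x)$ and $\beta=b_u(y)$ are negative at $v$.
Put $L=\bZ\alpha+\bZ\beta$. By (R1),
\begin{equation}\label{eq:plane}
\text{every root in $L$ has opposite signs at $u$ and at $v$.}
\end{equation}
In particular, $L$ contains finitely many roots.

\smallskip
1. {\sl The alternating path never stops.} If $u_i$ is defined,
then $b_{u_i}(x)$ and $b_{u_i}(y)$ lie in $L$, so each of them is negative
at $u$ or at $v$. By Lemma~\ref{lem:reflectable}, both $x$ and $y$ are
reflectable at $u_i$. Thus $u_i$ is defined for all $i\ge0$.

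\smallskip
2. {\sl The number $m$.} By Lemma~\ref{lem:zero} there is $q\in\bC^*$ such
that $a_{yx}=qa_{xy}$ at $u$. By Lemma~\ref{lem:constant} this equality
holds at every $u_i$, and the matrices
$$
M_x=\begin{pmatrix}-1&c_{xy}\\0&1\end{pmatrix},\qquad
M_y=\begin{pmatrix}1&0\\c_{yx}&-1\end{pmatrix}
$$
do not depend on $i$. From~(\ref{eq:c}) we get $c^\vee_{xy}=qc_{xy}$ and
$c^\vee_{yx}=q^{-1}c_{yx}$. So, with $g_i=M_xM_yM_x\cdots$ ($i$ factors),
the formulas for the reflexions read
\begin{equation}\label{eq:matrices}
\begin{aligned}
\bigl(b_{u_i}(x),\,b_{u_i}(y)\bigr)&=(\alpha,\,\beta)\,g_i,\\
\bigl(qa_{u_i}(x),\,a_{u_i}(y)\bigr)&=\bigl(qa_u(x),\,a_u(y)\bigr)\,g_i.
\end{aligned}
\end{equation}
Since $L$ contains finitely many roots, $T=M_xM_y\in\SL_2(\bZ)$ has a finite
order $m$. Its trace is then an integer between $-2$ and $2$, and $T\ne1$
because $M_x\ne M_y=M_y^{-1}$. Hence $m\in\{2,3,4,6\}$.

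\smallskip
3. {\sl The path closes.} Put $w=u_{2m}$. By~(\ref{eq:matrices}), the maps
$a_w,b_w$ agree with $a_u,b_u$ at $x$ and $y$. For $z\ne x,y$ we have
$b_w(z)=b_u(z)+j\alpha+k\beta$ with integers $j,k$. Applying (R1) to
$b_w(z)$ at $u$ gives $j,k\ge0$, and applying it to $b_u(z)$ at $w$ gives
$j,k\le0$. So $b_w=b_u$. By (R2), $p_w=p_u$ and $a_w(z)$ is proportional to
$a_u(z)$. But $a_w(z)-a_u(z)$ lies in the span of $a_u(x)$ and $a_u(y)$
by~(\ref{eq:reflexion}), so it vanishes. Thus $w=u$.

\smallskip
4. {\sl The heights.} Only roots in $L$ change sign along the loop, and
by~(\ref{eq:plane}) they all belong to $S(u)$. Hence $S(u_i)\subset S(u)$.
Suppose that $S(u_i)=S(u)$. Then $i$ is even by~(\ref{eq:height}), so
$g_i=T^{i/2}\in\SL_2(\bZ)$. All roots have the same signs at $u_i$ and at
$u$, so both $g_i$ and $g_i^{-1}$ have nonnegative entries. Inversion in
$\SL_2(\bZ)$ negates the off-diagonal entries, whence $g_i=1$. Therefore
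$2m$ divides $i$.
\end{proof}

\subsection{Removing the peaks}
\label{ss:peaks}

A {\sl peak} of a path is an inner vertex higher than both of its neighbors
on the path. A path is {\sl ascending} if each of its steps increases the
height.

\begin{prp}\label{prp:ascending}
Every path starting at $v$ can be made ascending by Coxeter modifications.
\end{prp}
\begin{proof}
Among the paths $v=v_0\to\dots\to v_n$ obtainable from the given one, choose
one with the least value of the positive integer
$$\sum_{i=0}^n10^{\htt(v_i)}.$$
Suppose that it has a peak $u$. If the two edges of the path at this peak
have the same mark, they form a trivial loop, and deleting it decreases the
sum. Otherwise we replace them by the rest of the loop of
Proposition~\ref{prp:loop}. This exchanges $u$ for $2m-3\le9$ vertices of
smaller height, and again the sum decreases. So the chosen path has no
peaks. Its first step, if any, goes up, and hence so do all the others.
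\end{proof}

\subsubsection{Proof of Theorem~\ref{thm:main}}
1. Let $\phi$ and $\psi$ be paths with the same ends. Any vertex of the
skeleton can serve as $v$, so we may assume that they start at $v$. A closed
ascending path is empty. By Proposition~\ref{prp:ascending},
$\psi^{-1}\circ\phi$ can therefore be modified into the empty path, and
$\psi\circ\psi^{-1}\circ\phi$ into $\psi$. On the other hand, deleting
trivial loops turns $\psi\circ\psi^{-1}\circ\phi$ into $\phi$.

2. Reflexions are invertible, so the least period of a closed alternating
path depends neither on its starting point nor on its direction. Start at
a highest vertex $u$. Both $r_x$ and $r_y$ lead down from $u$, so by
Proposition~\ref{prp:loop} the first return to $u$ occurs after $4$, $6$,
$8$ or $12$ steps.
\qed

\section{Consequences. An example}

\subsection{Shortest paths}
\label{ss:shortest}

Our first corollary recovers 5.3.7 and 5.3.9 of~\cite{GHS}, on which the
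earlier proofs were based.

\begin{crl}\label{crl:distance}
The distance from $v$ to $u$ equals $\htt(u)$, and the shortest paths from
$v$ to $u$ are the ascending ones. In particular, if all roots have the same
signs at $u$ and at $v$, then $u=v$.
\end{crl}
\begin{proof}
By~(\ref{eq:height}), a path from $v$ to $u$ has length at least $\htt(u)$,
with equality exactly when it is ascending. An ascending path exists by
Proposition~\ref{prp:ascending}.
\end{proof}

The usual induction now gives the Matsumoto theorem for skeleta~\cite{GHS2}.
A {\sl braid move} replaces one half of a nontrivial Coxeter loop, traversed
once, by the other half.

\begin{crl}
Any two shortest paths from $v$ to $u$ are related by braid moves.
\end{crl}
\begin{proof}
We use induction on $\htt(u)$. If the paths have the same last edge, the
inductive hypothesis applies. Otherwise their last edges lie on the loop of
Proposition~\ref{prp:loop}. The same proposition shows that any local
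maximum of the height on this loop is higher than all its other vertices.
So $u$ is the only one, and the loop consists of two ascending halves leading
from a vertex $w$ to $u$. Precede both halves by the same shortest path from
$v$ to $w$. The resulting paths are shortest and differ by a braid move,
and each of them shares its last edge with one of the given paths.
\end{proof}

\subsection{Example: a component that is not admissible}
\label{ss:example}

Admissibility, which is assumed in~\cite{GHS}, 6.3, cannot be dropped from
Theorem~\ref{thm:main}. Take $X=\{1,2,3\}$, $\dim\fh=3$, $p=0$ and the
Cartan matrix
$$
\begin{pmatrix}2&0&0\\-1&2&0\\-1&-1&2\end{pmatrix}.
$$
All reflexions exist and preserve the Cartan matrix, so $b_u$ determines
$u$. Each $r_x$ multiplies the basis $b_u$ by a fixed lower triangular
involution, and $\Sk(v)$ is the Cayley graph of the solvable group $G$
generated by these three involutions. For $x<y$ the matrix
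$M_xM_y=\left(\begin{smallmatrix}-1&0\\1&-1\end{smallmatrix}\right)$ has
infinite order, so there are no nontrivial Coxeter loops. If $\Sk(v)$ were
Coxeter, it would be a tree, and $G$ would be the free product
$\bZ_2*\bZ_2*\bZ_2$, which is not solvable.

\end{document}
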